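\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fdr}{\mathfrak{dr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ldr}{\mathbb{L}^{\fdr}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}

\title{\textbf{A short proof of the motivic coaction formula for the sunrise Feynman integral}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tapu\v{s}kovi\'c's theorem on the motivic Galois coaction for the sunrise with generic masses. It describes the conjugates of the sunrise by means of the bubble graph and four graphs with subdivided edges. We replace the pole reduction of the original proof by Stokes' formula for one explicit differential form, and find all coefficients by hand. The logarithmic and equal-mass versions of the formula are obtained as originally stated. In the version written in the basis of Feynman integrands, two of the six de Rham factors require an additional term. We compute these terms and prove that they cannot be dropped.
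\end{abstract}

\section{Introduction}

\subsection{Feynman integrals and the coaction}
Let $\Gamma$ be a Feynman graph with $N$ edges, $h$ loops and Symanzik polynomials $\Psi_\Gamma,\Xi_\Gamma$. Its integrand in $d$ dimensions is
\[
\omega_\Gamma=\frac{1}{\Psi_\Gamma^{d/2}}\Big(\frac{\Psi_\Gamma}{\Xi_\Gamma}\Big)^{N-hd/2}\Omega_\Gamma,
\qquad
\Omega_\Gamma=\sum_{e=1}^N(-1)^{e-1}\alpha_e\,d\alpha_1\cdots\widehat{d\alpha_e}\cdots d\alpha_N .
\]
Brown \cite{BrF} blows up $\Pp^{N-1}$ along the coordinate subspaces indexed by motic subgraphs, and obtains a variety $P^\Gamma$. Write $D_\Gamma\subset P^\Gamma$ for the preimage of the coordinate hyperplanes, and $U_\Gamma$ for the complement of the strict transforms of the graph hypersurfaces. Let $\sigma_\Gamma$ be the closure of the region $\alpha_e>0$, oriented so that $\Omega_\Gamma$ is positive. The graph motive and the motivic Feynman amplitude are
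\[
mot_\Gamma=H^{N-1}(U_\Gamma,D_\Gamma\cap U_\Gamma),\qquad
I^\fm_\Gamma=[mot_\Gamma,\sigma_\Gamma,\omega_\Gamma]^\fm .
\]
The two-loop integrands below have only $\Xi_\Gamma$ in the denominator, and for them we remove only the hypersurface $\Xi_\Gamma=0$. Restriction to the smaller open set shows that the amplitude is unchanged.

These are matrix coefficients in the category $\mathcal H(S)$ of realisations over a dense open subset $S$ of the space of kinematics \cite[\S7]{BrN}. We shrink $S$ when necessary. De Rham realisations and tensor products of periods are taken over its function field $k_S$, and Betti classes are taken in the Euclidean region. If $(e_j)$ is a basis of $V_{\dR}$, the coaction is
\begin{equation}\label{general}
\Delta[V,\gamma,v]^\fm=\sum_j[V,\gamma,e_j]^\fm\otimes[V,e_j^\vee,v]^\fdr .
\end{equation}
Matrix coefficients of both kinds satisfy $[V,\varphi^T\gamma,v]=[V',\gamma,\varphi v]$ for every morphism $\varphi:V\to V'$. A twist by $\Q(-1)$ multiplies a de Rham period by the Lefschetz period $\Ldr$.

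The coaction on the sunrise was studied by Tapu\v{s}kovi\'c \cite{T}, and our aim is a simpler proof of the main theorem of that paper. For other approaches to coactions on sunrise integrals see \cite{FH,CDD}.

\subsection{The sunrise and its subdivisions}\label{setup}
Let $G$ be the sunrise graph in $d=2$. Put $a_i=m_i^2$, $t=q^2$ and $s=t+a_1+a_2+a_3$, with the index $i$ read modulo $3$. Dropping the subscript $G$, we have $\Psi=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$ and
\begin{equation}\label{Xi}
\Xi=t\alpha_1\alpha_2\alpha_3+\Psi\sum_ia_i\alpha_i
=s\alpha_1\alpha_2\alpha_3+\sum_ia_i\alpha_i^2(\alpha_{i-1}+\alpha_{i+1}).
\end{equation}
The surface $P^G$ is the blow-up of $\Pp^2$ at the three coordinate points, and $D$ is a hexagon. We number its sides cyclically: $D_{2i-1}$ lies over the $i$th coordinate point, and $D_{2i}$ is the strict transform of $\alpha_{i-1}=0$. The strict transform $\E$ of $\Xi=0$ is an elliptic curve. It meets each $D_n$ transversally in one point $P_n$, which is not a corner:
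\[
P_{2i-1}:\ \alpha_{i-1}+\alpha_{i+1}=0,\qquad P_{2i}:\ a_i\alpha_i+a_{i+1}\alpha_{i+1}=0 .
\]
Set $Z=\{P_1,\dots,P_6\}$, $U=P^G\setminus\E$ and $M=mot_G=H^2(U,D\cap U)$.

Let $g$ be a cubic vanishing at the coordinate points. Then $g/\Xi$ and $\Omega/\Xi$ are regular on $U$, so $g\Omega/\Xi^2$ has a class $\cl g\in M_{\dR}$. Define
\begin{gather*}
\omega=\cl{\Xi},\qquad \eta=\cl{\alpha_1\Psi},\\
\nu_1=\tfrac12\cl{\alpha_1\alpha_2^2},\qquad
\nu_2=\tfrac12\cl{\alpha_1^2\alpha_3},\qquad
\nu_3=\tfrac12\cl{\alpha_2\alpha_3^2}.
\end{gather*}
Thus $I^\fm_G=[M,\sigma,\omega]^\fm$. We will see that $\eta,\nu_1,\nu_2,\nu_3$ come from the integrands of
\[
G_0=G_{s(e_1)},\quad G_1=G_{s(e_1,e_2^2)},\quad G_2=G_{s(e_1^2,e_3)},\quad G_3=G_{s(e_2,e_3^2)},
\]
where $G_0$ is taken in $d=2$ and the others in $d=4$. Here $e_i^{k}$ means that $e_i$ is replaced by a chain of $k+1$ edges of mass $m_i$. Finally, let $\nu_0\in M_{\dR}$ be the image of the integrand of the massless bubble $G\setminus e_3$ in $d=4$ under the face map of $D_5$ (see \S\ref{weight0}).

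\subsection{Elliptic de Rham periods}
Consider the residue morphism $\res:M\to H^1(\E,Z)(-1)$, normalised so that $d\log\Xi\wedge\theta$ has residue $\theta|_\E$. By Lemma \ref{elliptic} below, $\res\omega$ and $\res\eta$ project to a basis $\bar\omega,\bar\eta$ of $H^1_{\dR}(\E)$. The complete de Rham elliptic integrals are
\[
K_1^\fdr=[H^1(\E),\bar\omega^\vee,\bar\omega]^\fdr,\qquad
K_{2,\eta}^\fdr=[H^1(\E),\bar\eta^\vee,\bar\omega]^\fdr .
\]
The kernel of $H^1_{\dR}(\E,Z)\to H^1_{\dR}(\E)$ is spanned by the classes $\epsilon_n=[df_n]$, where $f_n(P_l)=\delta_{nl}$, with the single relation $\sum\epsilon_n=0$. Let $b$ be a divisor of degree zero supported on $Z$, with coefficients in $k_S$. Let $\lambda_b$ be the functional which kills $\res\omega$ and $\res\eta$ and sends $\epsilon_n$ to the coefficient of $P_n$ in $b$, and put
\[
F_b^\fdr=[H^1(\E,Z),\lambda_b,\res\omega]^\fdr .
\]
For $b=P_n-P_1$ the functional factors through $H^1(\E,\{P_1,P_n\})$, and $F^\fdr_b$ is the incomplete de Rham elliptic integral between these two points. In general it is a $k_S$-linear combination of five such integrals.

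\subsection{The coaction on the sunrise}
The following divisors will occur. Put
\begin{gather*}
B_i=\tfrac13(P_1+P_2+P_3)-P_{2i-1},\qquad X=\sum_iu_iB_i,\qquad Y=\sum_iv_iB_i,\\
\text{where}\quad u_i=t+a_{i-1}-a_{i+1},\qquad
v_i=\frac{2a_i(a_{i-1}-a_{i+1})-a_1u_i}{s-3a_1},
\end{gather*}
and
\begin{align*}
b_1&=2a_2\big((s-2a_1)(P_3-P_5)-2Y\big), & c_1&=Y,\\
b_2&=2a_1\big((s-2a_3)(P_1-P_3)+Y-X\big), & c_2&=a_1(X-3Y),\\
b_3&=2a_3\big((s-2a_2)(P_5-P_1)+Y-X\big).
\end{align*}

\begin{thm}\label{main}
The classes $\nu_0,\omega,\eta,\nu_1,\nu_2,\nu_3$ form a basis of $M_{\dR}$. With respect to this basis, put $I^\fdr_{G,G\setminus e_3}=[M,\nu_0^\vee,\omega]^\fdr$. Then
\begin{equation}\label{graphs}
\begin{split}
\Delta I_G^\fm={}&I_G^\fm\otimes(K_1^\fdr+F^\fdr_{c_1})\Ldr
+I_{G_0}^\fm\otimes(K_{2,\eta}^\fdr+F^\fdr_{c_2})\Ldr\\
&+I^\fm_{G\setminus e_3}\otimes I^\fdr_{G,G\setminus e_3}
+\sum_{j=1}^3I^\fm_{G_j}\otimes F^\fdr_{b_j}\Ldr .
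\end{split}
\end{equation}
Equivalently,
\begin{equation}\label{logs}
\begin{split}
\Delta I_G^\fm={}&I_G^\fm\otimes K_1^\fdr\Ldr
+I_{G_0}^\fm\otimes K_{2,\eta}^\fdr\Ldr\\
&+I^\fm_{G\setminus e_3}\otimes I^\fdr_{G,G\setminus e_3}
+\sum_{i=1}^3\log^\fm\Big(\frac{m_{i-1}^2}{m_{i+1}^2}\Big)\otimes F^\fdr_{B_i}\Ldr .
\end{split}
\end{equation}
\end{thm}

\begin{cor}\label{equal}
If the three masses are equal, then
\[
\Delta I_G^\fm=I_G^\fm\otimes K_1^\fdr\Ldr+I_{G_0}^\fm\otimes K_{2,\eta}^\fdr\Ldr
+I^\fm_{G\setminus e_3}\otimes I^\fdr_{G,G\setminus e_3}.
\]
\end{cor}

\begin{rmk}[A correction]\label{correction}
The basis, formula \eqref{logs} and the corollary are Proposition 4.3, the formula of \S4.3.2 and Theorem 1.5 of \cite{T}.\footnote{We refer to the arXiv version. Our basis vectors differ from those used there by signs, due to orientations, and by the factor $\frac12$ in $\nu_j$. This factor is the volume of a simplex and is missing from \cite[Corollary 3.4]{T}. Rescaling a basis vector does not change its term in \eqref{general}. The divisors in \cite{T} are specified by requiring $\lambda_b\circ\res$ to be a given dual basis vector. This determines $F_b^\fdr$, though not $b$, and our $b_j$ and $B_i$ satisfy these requirements.} The formula printed in \cite[Theorems 1.4 and 4.4]{T} is \eqref{graphs} without $F^\fdr_{c_1}$ and $F^\fdr_{c_2}$. Its proof treats the dual basis vectors $\omega^\vee,\eta^\vee$ as functionals on $H^1(\E)$. For this the residues of $\nu_1,\nu_2,\nu_3$ would have to vanish in $H^1(\E)$, and they do not. We show in Appendix \ref{app} that the formula is false for generic masses if the two terms are omitted. So \eqref{graphs} is the form in which that theorem holds. The appendix is not needed for the proof of Theorem \ref{main}.
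\end{rmk}

In \cite{T} the residues of the $\nu_j$ are found by Griffiths' pole reduction \cite{Gr} in affine charts of $P^G$. This produces twenty-one rational functions of the kinematics, from which linear independence is checked and the $b_j$ are defined by matrix inversion. The process is then repeated for three other classes $\mu_i$ to reach \eqref{logs}.

We go in the opposite direction. The class $\mu_1$ has a simple primitive, and Stokes' formula gives both its residue and its motivic period. Cyclic symmetry then yields \eqref{logs}. Passing to the Feynman integrands takes two linear equations in two unknowns. We also lift the subdivision map by the universal property of blowing up, in place of a computation in charts indexed by flags of subgraphs.

The classes $\mu_i$ and the subdivision map are taken from \cite{T}, but no result of that paper is assumed. The motive $M$ and its Gysin sequence were studied in \cite{MWZ,BV,BKV}. Integration of a primitive around the hexagon is how \cite{MWZ,BKV} find the logarithms in the Picard--Fuchs equation. At the level of integrals, the relations between sunrise master integrals and logarithms are due to Remiddi and Tancredi \cite{RT}, and the effect of subdivision is classical (see e.g.\ \cite{AM}). The relations used in \S\ref{completing} are those of the toric Jacobian ring \cite{Ba}.

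\section{Graphs with subdivided edges}

Let $\Gamma$ be obtained from $G$ by replacing each $e_i$ with a chain of edges, with variables $\alpha_{i0},\dots,\alpha_{ik_i}$. A spanning tree of $\Gamma$ omits one edge from each of two chains. A spanning $2$-tree which separates the legs omits one edge from every chain. Hence $\Psi_\Gamma$ and $\Xi_\Gamma$ arise from $\Psi$ and $\Xi$ by the substitution $\alpha_i=\sum_j\alpha_{ij}$.

All edges are massive, so the proper motic subgraphs are the three cycles (compare \cite[\S2.2]{DHPV}). Thus $P^\Gamma$ is the blow-up of $\Pp^{N-1}$ along the three disjoint subspaces
\[
L_i=\{\alpha_{lj}=0\ \text{for all } l\neq i \text{ and all } j\}.
\]
By \eqref{Xi}, $\Xi_\Gamma$ vanishes to order exactly one along each $L_i$.

\begin{prop}\label{subdivision}
We have $I^\fm_{G_0}=[M,\sigma,\eta]^\fm$, and $I^\fm_{G_j}=[M,\sigma,\nu_j]^\fm$ for $j=1,2,3$.
\end{prop}

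\begin{proof}
Let $\Gamma$ be one of these graphs. Let $A$ be the affine space of tuples $(x_{ij})$ with $\sum_jx_{ij}=1$ for each $i$. Write $\partial A$ for the union of the hyperplanes $x_{ij}=0$, and $\Sigma$ for the product of simplices $x_{ij}\geq0$. Consider
\[
\rho:P^G\times A\longrightarrow\Pp^{N-1},\qquad \alpha_{ij}=\alpha_ix_{ij}.
\]
Since $\sum_j\alpha_ix_{ij}=\alpha_i$, the ideal of $L_i$ pulls back to $(\alpha_{i-1},\alpha_{i+1})$, which is the invertible ideal of $D_{2i-1}\times A$. By the universal property of blowing up, $\rho$ lifts to $\tilde\rho:P^G\times A\to P^\Gamma$.

The lift pulls $\Xi_\Gamma$ back to $\Xi$ and the exceptional divisors back to the $D_{2i-1}\times A$. It therefore pulls the strict transform of $\Xi_\Gamma=0$ back to $\E\times A$, and so maps $U\times A$ to $U_\Gamma$. It also maps $D\times A$ and $P^G\times\partial A$ into $D_\Gamma$. The cohomology of $(A,\partial A)$ is $\Q(0)$, in degree $N-3$, so the K\"unneth formula gives a morphism
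\[
\tilde\rho^*:mot_\Gamma\longrightarrow M\otimes H^{N-3}(A,\partial A).
\]
Now $\tilde\rho$ maps $\sigma\times\Sigma$ onto $\sigma_\Gamma$, diffeomorphically on the interiors. Moreover
\[
\rho^*\Omega_\Gamma=\alpha_1^{k_1}\alpha_2^{k_2}\alpha_3^{k_3}\,\Omega\wedge dx,
\qquad dx=\pm\bigwedge_{i}\bigwedge_{j\geq1}dx_{ij}.
\]
Orient $\Sigma$ by $dx$. The motivic period of $dx$ over $\Sigma$ is a period of $\Q(0)$, so it equals the rational number $\int_\Sigma dx=1/(k_1!k_2!k_3!)$. The claim follows, because $\omega_\Gamma$ is $\Psi_\Gamma\Omega_\Gamma/\Xi_\Gamma^2$ for $G_0$ and $\Omega_\Gamma/\Xi_\Gamma^2$ for the other three graphs.
\end{proof}

\section{The sunrise}

\subsection{The rank of the graph motive}

\begin{lemma}\label{rank}
The rank of $M$ is at most $6$.
\end{lemma}

\begin{proof}
The complement of $D$ in $P^G$ is $\mathbb G_m^2$, so the Gysin sequence reads
\[
H^2_c(\mathbb G_m^2)\to M\xrightarrow{\res}H^1(\E,Z)(-1)\to H^3_c(\mathbb G_m^2)\to H^3(U,D\cap U).
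\]
The curve $\E$ is anticanonical on the del Pezzo surface $P^G$, hence ample. So $U$ and $D\cap U$ are affine and the last group vanishes. Therefore the rank of $M$ is at most $1+7-2$.
\end{proof}

\subsection{Two bases of de Rham cohomology}

\subsubsection{The elliptic classes}

\begin{lemma}\label{elliptic}
The classes $\bar\omega,\bar\eta$ form a basis of $H^1_{\dR}(\E)$, both for generic masses and for generic equal masses.
\end{lemma}

\begin{proof}
Independence is an open condition, so we may take $a_1=a_2=a_3=a$. The curve $\E$ is then still generically smooth \cite{BV}. The cyclic permutation of the $\alpha_i$ acts on $\E$ and fixes the non-zero holomorphic class $\bar\omega$. It also fixes the complex conjugate class, so it acts trivially on $H^1(\E)$. Since
\[
-\nabla_{\partial/\partial a}\,\omega=\cl{(\alpha_1+\alpha_2+\alpha_3)\Psi},
\]
we get $3\bar\eta=-\nabla_{\partial/\partial a}\,\bar\omega$. If this were a multiple of $\bar\omega$, the ratio of the periods of $\E$ would not depend on $a$. But as $a\to0$ the cubic degenerates to the triangle $\alpha_1\alpha_2\alpha_3=0$, so its $j$-invariant tends to infinity.
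\end{proof}

\subsubsection{The class of weight 0}\label{weight0}
Let $\partial D_n$ be the pair of corners on $D_n$. The connecting homomorphism gives the face map $H^1(D_n\cap U,\partial D_n)\to M$. Its transpose sends $\sigma$ to the side $\sigma_n$ of $\partial\sigma$, which runs along $D_n$ from $D_{n-1}$ to $D_{n+1}$.

For $n=5$ the source is
\[
H^1(\Pp^1\setminus\{\alpha_1+\alpha_2=0\},\{0,\infty\})=mot_{G\setminus e_3}\cong\Q(0).
\]
The integrand of the bubble, with the sign that makes it positive on $\sigma_5$, is $d(\alpha_1/(\alpha_1+\alpha_2))$. Its image $\nu_0$ thus satisfies
\begin{equation}\label{bubble}
[M,\sigma,\nu_0]^\fm=I^\fm_{G\setminus e_3}=1 .
\end{equation}
In particular $\nu_0\neq0$. Also $\res\nu_0=0$, since $H^1(\E,Z)(-1)$ has weights at least $2$.

\subsubsection{The logarithmic classes}
Write $\partial_i=\partial/\partial\alpha_i$ and set
\[
\mu_i=\cl{a_i\alpha_i(\partial_{i-1}\Xi-\partial_{i+1}\Xi)}.
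\]
The next proposition is the main step. The indices of the $\epsilon_n$ are read modulo $6$.

\begin{prop}\label{key}
We have
\[
\res\mu_i=\epsilon_{2i-2}-\epsilon_{2i-1}+\epsilon_{2i},\qquad
[M,\sigma,\mu_i]^\fm=\log^\fm(a_{i-1}/a_{i+1}).
\]
\end{prop}

\begin{proof}
By permuting the $\alpha_i$ and the $a_i$ cyclically we may assume $i=1$. In the chart $[1:y:z]$, where $\Omega=dy\wedge dz$, put $\ell=2y+3z$ and
\[
\beta=\frac{a_1\,d(y+z)}{\Xi}+d\log\frac{1+\ell}{\ell}.
\]
Then $d\beta=a_1(\partial_z\Xi-\partial_y\Xi)\Omega/\Xi^2$ is the form defining $\mu_1$. The second summand of $\beta$ serves only to move a pole off $D_1$. Let $C$ be the union of the strict transforms of the lines $\ell=0$ and $1+\ell=0$. It does not meet $\sigma$. It does not meet $Z$ if $a_1,a_2/2,a_3/3$ are distinct, as we may assume.

We claim that $\beta$ is regular on $U\setminus C$, and that $\beta|_{D_n}=d\log g_n$ with
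\begin{equation}\label{g}
g_1=\frac{y+z}{2y+3z},\quad g_2=\frac{1+2y}{a_1+a_2y},\quad
g_6=\frac{1+3z}{a_1+a_3z},\quad g_3=g_4=g_5=1 .
\end{equation}
It suffices to work at the generic point of each $D_n$. For $D_2$ and $D_6$, set $z=0$ and $y=0$ respectively. For $D_1$, which has local equation $y+z$, write
\[
\beta=\Big(\frac{a_1(y+z)}{\Xi}-1\Big)d\log(y+z)+d\log\frac{(y+z)(1+\ell)}{\ell}.
\]
The bracket vanishes on $D_1$, because $a_1(y+z)$ is the term of lowest order in $\Xi$. So the first summand is a regular multiple of $d(y+z)$ and restricts to zero, while the second restricts to $d\log g_1$. For $D_3,D_4,D_5$, use the chart $\alpha_2+\alpha_3=1$, in which
\[
\beta=-\frac{a_1\alpha_1}{\Xi}\,d\alpha_1+d\log\Big(1+\frac{\alpha_1}{2\alpha_2+3\alpha_3}\Big).
\]
Along these three curves $\alpha_1$ vanishes and $\alpha_1/\Xi$ is regular. This proves the claim.

We first apply Stokes' formula to tubes. Let $r_n$ be the residue of $d\log g_n$ at $P_n$, so that $r_1=1$, $r_2=r_6=-1$ and $r_3=r_4=r_5=0$. Let $\gamma$ be a path in $\E\setminus C$ from $P_l$ to $P_n$. The tube $S^1\times\gamma$ around $\gamma$ lies in $U\setminus C$, and its ends are small circles in $D_l$ and $D_n$. The residue morphism is dual to the tube map, so
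\[
\int_\gamma\res\mu_1=\frac1{2\pi\sqrt{-1}}\int_{S^1\times\gamma}d\beta=r_l-r_n .
\]
Such paths generate $H_1(\E,Z)$. Hence $\res\mu_1=-\sum r_n\epsilon_n=\epsilon_6-\epsilon_1+\epsilon_2$.

We next apply Stokes' formula to $\sigma$. Since $C$ avoids $\sigma$, we may compute the motivic period after removing $C$ from $U$ and $D$. The relative class of $d\beta$ is then the sum of the images of the $\beta|_{D_n}$ under the face maps, by the definition of the connecting homomorphism. So $[M,\sigma,\mu_1]^\fm$ is the sum of the motivic periods of $d\log g_n$ along $\sigma_n$. Each $g_n$ is a morphism $D_n\setminus(\E\cup C)\to\mathbb G_m$ which is positive on $\sigma_n$. By functoriality, its term is $\log^\fm$ of its final value divided by its initial value. Reading these values from \eqref{g} for $n=1,2,6$ gives
\[
[M,\sigma,\mu_1]^\fm=\log^\fm\frac32+\log^\fm\frac{2a_1}{a_2}+\log^\fm\frac{a_3}{3a_1}
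=\log^\fm\frac{a_3}{a_2}.\qedhere
\]
\end{proof}

\begin{cor}\label{firstbasis}
We have $\lambda_{B_i}(\res\mu_j)=\delta_{ij}$, and $\nu_0,\omega,\eta,\mu_1,\mu_2,\mu_3$ is a basis of $M_{\dR}$.
\end{cor}

\begin{proof}
The divisor $P_1+P_2+P_3$ pairs to zero with each $\epsilon_{2j-2}-\epsilon_{2j-1}+\epsilon_{2j}$, and $-P_{2i-1}$ pairs to $\delta_{ij}$. This gives the first statement. Thus the $\res\mu_j$ are independent, and they vanish in $H^1(\E)$. By Lemma \ref{elliptic}, the residues of $\omega,\eta,\mu_1,\mu_2,\mu_3$ are independent. As $\nu_0$ is non-zero and has residue zero, the six classes are independent, and Lemma \ref{rank} applies.
\end{proof}

\subsubsection{The basis of Feynman integrands}\label{completing}
The classes $\cl g$ are spanned by
\[
p=\cl{\alpha_1\alpha_2\alpha_3},\qquad p_i=\cl{a_i\alpha_i^2\alpha_{i-1}},\qquad p_i'=\cl{a_i\alpha_i^2\alpha_{i+1}} .
\]
Note that $p_1=2a_1\nu_2$, $p_2=2a_2\nu_1$ and $p_3=2a_3\nu_3$.

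\begin{prop}\label{secondbasis}
We have
\begin{equation}\label{change}
\begin{split}
\mu_i={}&(s-2a_{i+1})p_{i-1}-(s-2a_{i-1})p_i\\
&+u_i(a_1\eta-p_1-p_3)+v_i(\omega-3a_1\eta+p_1-2p_2+p_3).
\end{split}
\end{equation}
Consequently $\nu_0,\omega,\eta,\nu_1,\nu_2,\nu_3$ is a basis of $M_{\dR}$, and the functional $\nu_0^\vee$ is the same for this basis and for that of Corollary \ref{firstbasis}.
\end{prop}

\begin{proof}
The function $\alpha_1\alpha_2\alpha_3/\Xi$ is regular on $U$ and vanishes on $D$. Its product with $d\log(\alpha_{i+1}/\alpha_{i-1})$ is therefore regular on $U$ and restricts to zero on every $D_n$. So the differential of this product, which is $(\Xi-\alpha_i\partial_i\Xi)\Omega/\Xi^2$, has class zero in $M_{\dR}$. By \eqref{Xi} this says that $p_i+p_i'=p_{i-1}+p_{i+1}'$. In other words, $w=p_i'-p_{i-1}$ does not depend on $i$. It follows that
\begin{equation}\label{two}
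\omega=sp+2(p_1+p_2+p_3)+3w,\qquad \cl{a_i\alpha_i\Psi}=a_ip+p_i+p_{i-1}+w .
\end{equation}
For $i=1$ these two equations give
\begin{equation}\label{solved}
w=a_1\eta-p_1-p_3-a_1p,\qquad (s-3a_1)p=\omega-3a_1\eta+p_1-2p_2+p_3 .
\end{equation}
Differentiating \eqref{Xi}, we find
\[
\mu_i=(s-2a_{i+1})p_i'-(s-2a_{i-1})p_i+a_i(p_{i+1}-p_{i-1}')+2a_i(a_{i-1}-a_{i+1})p ,
\]
that is,
\begin{equation}\label{mu}
\mu_i=(s-2a_{i+1})p_{i-1}-(s-2a_{i-1})p_i+u_iw+2a_i(a_{i-1}-a_{i+1})p .
\end{equation}
Substituting \eqref{solved} gives \eqref{change}. Hence the span of $\omega,\eta,\nu_1,\nu_2,\nu_3$ contains the five-dimensional span of $\omega,\eta,\mu_1,\mu_2,\mu_3$. The two spans are equal, and the remaining claims follow.
\end{proof}

\subsection{The coaction}

\subsubsection{Generic masses}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is contained in Proposition \ref{secondbasis}. The basis dual to $\nu_0,\omega,\eta,\mu_1,\mu_2,\mu_3$ consists of $\nu_0^\vee$, the pullbacks of $\bar\omega^\vee$ and $\bar\eta^\vee$ along $M\to H^1(\E)(-1)$, and the functionals $\lambda_{B_i}\circ\res$. This follows from Corollary \ref{firstbasis}, since $\res\nu_0=0$ and the $\res\mu_i$ vanish in $H^1(\E)$. By functoriality, the tensor $\sum_je_j\otimes[M,e_j^\vee,\omega]^\fdr$ is therefore
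\begin{equation}\label{comodule}
\omega\otimes K_1^\fdr\Ldr+\eta\otimes K_{2,\eta}^\fdr\Ldr+\nu_0\otimes I^\fdr_{G,G\setminus e_3}
+\sum_i\mu_i\otimes F^\fdr_{B_i}\Ldr .
\end{equation}
By \eqref{general}, we obtain $\Delta I_G^\fm$ by applying $[M,\sigma,-]^\fm$ to the left-hand factors. Propositions \ref{subdivision} and \ref{key} and equation \eqref{bubble} now give \eqref{logs}.

Since $B_{i+1}-B_i=P_{2i-1}-P_{2i+1}$, equation \eqref{change} says that
\[
\sum_i\mu_i\otimes B_i=\omega\otimes c_1+\eta\otimes c_2+\sum_{j=1}^3\nu_j\otimes b_j .
\]
As $F_b^\fdr$ is linear in $b$, this rewrites \eqref{comodule} in the basis of Feynman integrands. Applying $[M,\sigma,-]^\fm$ and Proposition \ref{subdivision} gives \eqref{graphs}.
\end{proof}

\begin{rmk}
The three logarithms add up to zero, so the last sum in \eqref{logs} equals
\[
\log^\fm(m_1^2/m_3^2)\otimes F^\fdr_{P_1-P_3}\Ldr+\log^\fm(m_2^2/m_1^2)\otimes F^\fdr_{P_1-P_5}\Ldr .
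\]
Also, \eqref{two} and \eqref{mu} express $\mu_1-\mu_3$ through $\omega$ and the $\cl{\alpha_i\Psi}$. The period of that relation is the identity \cite[(3.14)]{RT}, which gives an independent check of the coefficients.
\end{rmk}

\subsubsection{Equal masses}

\begin{proof}[Proof of Corollary \ref{equal}]
We have used only the following conditions on the kinematics: $\E$ is smooth, $a_1a_2a_3(s-3a_1)\neq0$, the numbers $a_1,a_2/2,a_3/3$ are distinct (also after a cyclic permutation of the $a_i$), and $\bar\omega,\bar\eta$ are independent. All of them hold for generic equal masses, the last by Lemma \ref{elliptic}. So \eqref{logs} holds there too, and its last sum vanishes because $\log^\fm1=0$.
\end{proof}

\appendix
\section{The two additional terms do not vanish}\label{app}

We justify Remark \ref{correction}. Since $I^\fm_G\neq0$ and $\Ldr$ is invertible, the next proposition shows that
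\[
I^\fm_G\otimes F^\fdr_{c_1}\Ldr+I^\fm_{G_0}\otimes F^\fdr_{c_2}\Ldr\neq0 .
\]

\begin{prop}
For generic masses, $F^\fdr_{c_1}$ and $F^\fdr_{c_2}$ are linearly independent over $k_S$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the Tannaka group of $\mathcal H(S)$ for the de Rham fibre functor over $k_S$. The line spanned by $\bar\omega$ is not stable under $\mathcal G$. Otherwise $H^{1,0}(\E)$ would be stable under monodromy at a generic complex point of $S$, because monodromy lies in the Betti Tannaka group. But $\E$ degenerates to a triangle at $t=\infty$, so the monodromy there is unipotent and non-trivial. Its only eigenline is real, and $H^{1,0}(\E)$ is not.

Put $V=H^1(\E,Z)$, and let $R\subset V_{\dR}$ be the subrepresentation generated by $\res\omega$. We have just shown that $R$ and the $\epsilon_n$ span $V_{\dR}$. The $\epsilon_n$ are invariant, so $\mathcal G$ acts trivially on $V_{\dR}/R$.

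Suppose that $F_b^\fdr=0$. Then $\lambda_b$ kills $R$, so it is invariant. It is therefore a $k_S$-linear combination of de Rham components of morphisms $V\to\Q(0)$. Such a morphism kills $\res\omega\in F^1V_{\dR}$. Being horizontal, it kills the derivatives of $\res\omega$ as well. Hence $\lambda=\lambda_b\circ\res$ kills
\[
p=-\nabla_{\partial/\partial t}\,\omega\qquad\text{and}\qquad
\cl{\alpha_i\Psi}=-\nabla_{\partial/\partial a_i}\,\omega\quad(i=1,2,3).
\]
Now \eqref{two} gives $\lambda(p_i)=-\lambda(w)/2$, and \eqref{mu} gives $\lambda(\mu_i)=t\lambda(w)$ for every $i$.

The divisors $c_1,c_2$ are related to $X,Y$ by an invertible matrix, so take $b=\kappa X+\kappa'Y$. Then $\lambda(\mu_i)=\kappa u_i+\kappa'v_i$ must be independent of $i$. At $(t,a_1,a_2,a_3)=(1,1,2,3)$ we have $u=(2,-1,2)$ and $v=(0,-\frac74,1)$. So $u$, $v$ and $(1,1,1)$ are linearly independent over $k_S$, and $\kappa=\kappa'=0$.
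\end{proof}

\end{document}
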